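\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\Supp}{\mathsf{Supp}(A)}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\Powf}{\mathcal{P}_{\mathsf{f}}}
\newcommand{\Powfs}{\mathcal{P}_{\mathsf{fs}}}
\newcommand{\B}{\mathcal{B}}
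\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title{Majority and Ramsey -- What Lifts\\ From Supported Sets To Nominal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nominal sets are algebras over supported sets, and for the equality symmetry, name abstraction is the lifting of a de Bruijn functor on supported sets. Wißmann conjectured that nothing similar is possible for ordered atoms or for binding several atoms at once. We refute both parts of the conjecture and solve the problem for all oligomorphic, fungible symmetries with least supports: name abstraction is a lifting if and only if the atoms have a quasi-majority polymorphism. The same condition characterizes when the exponential functor, which gives the data semantics of deterministic register automata, is a lifting. It is decidable for finitely bounded homogeneous atoms. When it holds, a pattern of atoms can be bound exactly if it has no local symmetries. The finitely supported powerset functor is never a lifting. Its restriction to orbit-finite sets is one if and only if the atoms have the Ramsey property, and in that case the restriction of every functor is.
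\end{abstract}

\section{Introduction}

Nominal sets describe both syntax with binders and automata over infinite alphabets by means of a group that acts on a set of atoms. Gabbay and Pitts~\cite{GP} modelled binding by the name abstraction functor, for atoms that can only be compared for equality. Bojańczyk, Klin, and Lasota~\cite{BKL} developed automata theory over other \emph{data symmetries}, such as the monotone bijections of the rational numbers.

An older approach to binding, due to de Bruijn~\cite{dB}, needs no group: the bound variable becomes $0$ and all others are shifted. It has categorical accounts in presheaves~\cite{FPT}, named sets~\cite{CM}, and locally nameless sets~\cite{Pitts}; see~\cite{LMU} for a recent comparison of presheaf and nominal models. In all of these, the atoms carry no structure except equality. If the atoms are ordered, or are the vertices of a graph, then a shift would have to preserve the relations between the bound atom and all free ones, and it is not clear that de Bruijn indices exist.

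Wißmann's \emph{supported sets}~\cite{W} make this question precise. Their elements carry finite sets of atoms, which cannot be renamed. Wißmann proved that nominal sets over a wide range of symmetries are monadic over supported sets. For the equality symmetry, he also proved that name abstraction is the \emph{lifting} of a de Bruijn functor, and used this to turn register automata into nominal automata with symbolic semantics. He asked whether there are such functors for other symmetries, above all for the total order, and for the simultaneous binding of Clouston~\cite{Clouston}, and he conjectured that there are none. He also asked how to express the data semantics of register automata in supported sets.

We answer these questions for every oligomorphic group to which his monadicity theorem applies. The answers are given by two properties that are familiar from constraint satisfaction over infinite domains.
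\begin{enumerate}
\item Name abstraction is a lifting iff the exponential $(-)^A$ is a lifting iff the atoms have a \emph{quasi-majority polymorphism} (Theorem~\ref{thmMajority}). So de Bruijn indices exist for the total order, the random graph, and the generic triangle-free graph, but not for the generic $K_4$-free graph. When they exist, simultaneous binding lifts exactly for the patterns that form a strong nominal set (Corollary~\ref{corConjecture}).
\item On orbit-finite sets, the finitely supported powerset functor is a lifting iff \emph{every} functor is a lifting iff the atoms have the \emph{Ramsey property} (Theorem~\ref{thmRamsey}).
\end{enumerate}
The total order has both properties, while the equality symmetry has only the first. The negative results make no assumption on the functor that is to be lifted.

\paragraph{Structure of the paper.}
Section~\ref{secPrelim} fixes the setting. We then show that every lifting of name abstraction yields a generalized shift, which we call a de Bruijn scheme (Section~\ref{secSchemes}), and determine the symmetries that have one (Section~\ref{secMajority}). Section~\ref{secRamsey} treats arbitrary functors, and Section~\ref{secAutomata} applies the results to register automata. All proofs are given in the appendix.

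\section{Preliminaries on Nominal and Supported Sets}
\label{secPrelim}

\begin{notation}
We fix a countably infinite set $A$ of \emph{atoms} and a group $G$ of permutations of $A$, called the \emph{symmetry}. It acts on the set $A^*$ of finite tuples. We write $[a,b]\subseteq A^2$ for the orbit of a pair, $G_S$ for the pointwise stabilizer of $S\subseteq A$, and $f[S]$ for the image of a set under a map.
\end{notation}

A set $S\subseteq A$ \emph{supports} an element $x$ of a $G$-set if $G_S$ fixes $x$. A $G$-set is \emph{nominal} if all its elements have finite supports, and $\Nom=\Nom(G)$ is the category of nominal sets and equivariant maps. A nominal set is \emph{orbit-finite} if it has finitely many orbits and \emph{discrete} if the action is trivial. We regard plain sets as discrete nominal sets.

\begin{assumption}\label{ass}
Throughout, $G$ has the following properties.
\begin{enumerate}
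\item It is \emph{oligomorphic}: every $A^n$ is orbit-finite.
\item It \emph{admits least supports}: every element $x$ of a nominal set has a least finite support $\supp(x)$.
\item It is \emph{fungible}: for finite $S$ and $a\notin S$, some $g\in G_S$ moves $a$.
\end{enumerate}
\end{assumption}

The last two conditions come from~\cite{BKL} and are the hypotheses of the monadicity theorem in~\cite{W}. We use freely that $\supp(gx)=g[\supp(x)]$, that equivariant maps do not enlarge supports, and that, by fungibility, the least support of a tuple or finite set of atoms is its set of entries.

\begin{example}\label{exSymmetries}
The following symmetries satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item The \emph{equality symmetry}, given by all (or all finite) permutations of $A$, and the \emph{total order symmetry} $\mathsf{Aut}(\Q,<)$.
\item The automorphism groups of the Fraïssé limits of all finite graphs (the random graph), of the finite $K_n$-free graphs for $n\ge 3$, and of the finite $3$-uniform hypergraphs.
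\item The same for the linearly ordered versions of these three kinds of classes.
\end{enumerate}
\end{example}

A nominal set $P$ is \emph{strong}~\cite{Tz} if $gp=p$ implies $g\in G_{\supp(p)}$, that is, if its elements have no local symmetries. The sets $A^n$ and $A^*$ are strong, as are the configuration spaces of register automata~\cite{Fujinami}. For the total order every nominal set is strong, because a monotone permutation of a finite chain is trivial. For the equality symmetry, the set of two-element subsets of $A$ is not strong.

\begin{definition}\label{defFunctors}
Let $P$ and $X$ be nominal sets.
\begin{enumerate}
\item The \emph{powerset} $\Powfs X$ consists of the finitely supported subsets of $X$. Equivariant maps act by direct image.
\item The \emph{exponential} $X^P$ consists of the maps $f\colon P\to X$ that are finitely supported under the action $(gf)(p)=g\,f(g^{-1}p)$. Equivariant maps act by composition.
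\item The \emph{abstraction} $[P]X$ is the quotient of $P\times X$ by
\[
(p,x)\sim(gp,gx)\qquad\text{for } g\in G_{\supp(x)\setminus\supp(p)}.
\]
We write $\abs{p}x$ for the class of $(p,x)$. An equivariant map $h$ sends $\abs{p}x$ to $\abs{p}h(x)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemAbs}
$[P]$ is a functor on $\Nom$, and $\supp(\abs{p}x)=\supp(x)\setminus\supp(p)$.
\end{lemma}

We think of $p\in P$ as a pattern whose atoms are all bound. For the equality symmetry, $[P]$ is generalized name abstraction~\cite{Clouston} and $[A]$ is the functor of Gabbay and Pitts. For every symmetry, $[P]X$ is the universal way of hiding the atoms of $p$: an equivariant map $h$ on $P\times X$ with $\supp(h(p,x))\cap\supp(p)=\emptyset$ for all $p,x$ is constant on $\sim$-classes.

\begin{definition}[\cite{W}]
A \emph{supported set} is a set $Y$ with a map $\s\colon Y\to\Powf(A)$ into the finite subsets of $A$. A map $k$ between supported sets is \emph{supported} if $\s(k(y))\subseteq\s(y)$ for all $y$. This defines a category $\Supp$, and $U\colon\Nom\to\Supp$ sends $X$ to $(X,\supp)$. A functor $F\colon\Nom\to\Nom$ is a \emph{lifting} of $H\colon\Supp\to\Supp$ if there is a natural isomorphism $HU\cong UF$.
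\end{definition}

We say that $F$ \emph{is a lifting} if it is a lifting of some $H$. It is a lifting \emph{on orbit-finite sets} if, for some $H$, the restrictions of $HU$ and $UF$ to the full subcategory of orbit-finite nominal sets are isomorphic.

\begin{notation}\label{notSharp}
A lifting also acts on maps that are not equivariant. Given $\phi\colon HU\cong UF$ and a supported map $k\colon UX\to UX'$, put
\[
k^\sharp:=\phi_{X'}\circ Hk\circ\phi_X^{-1}\colon UFX\to UFX'.
\]
This map is supported, $(k\circ l)^\sharp=k^\sharp\circ l^\sharp$, and $k^\sharp=Fk$ if $k$ is equivariant. Every map into a discrete set is supported. An example is the identity map $\delta_X\colon X\to|X|$, where $|X|$ is the discrete set with the same elements as $X$.
\end{notation}

\section{De Bruijn Schemes}
\label{secSchemes}

De Bruijn's translation of $\abs{a}x$ applies an injective renaming to $x$. For a general symmetry, this renaming has to respect the structure of the atoms.

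\begin{definition}
An \emph{embedding} is a map $e\colon A\to A$ that sends every tuple into its own orbit. For an element $x$ of a nominal set, put $e\cdot x:=gx$, where $g\in G$ is any element that agrees with $e$ on $\supp(x)$.
\end{definition}

The translation is also local: the new name of an atom does not depend on which other atoms occur in $x$. We take this as a definition.

\begin{definition}\label{defScheme}
A \emph{de Bruijn scheme} for a nominal set $P$ is a family of embeddings $(e_p)_{p\in P}$ such that $e_p(s)$ depends only on $\abs{p}s\in[P]A$. Explicitly,
\[
e_{gp}(gs)=e_p(s)\qquad\text{whenever } s\in\supp(p)\text{ or } gs=s.
\]
\end{definition}

\begin{example}\label{exSchemes}
Let $P=A$.
\begin{enumerate}
\item For the equality symmetry on $A=\N$, put $e_a(a)=0$ and $e_a(s)=s+1$ for $s\ne a$.
\item For the total order, fix monotone bijections $\lambda\colon\Q\to\Q_{<0}$ and $\varrho\colon\Q\to\Q_{>0}$ and put
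\[
e_a(s)=\begin{cases}\lambda(s)&\text{if }s<a,\\ 0&\text{if }s=a,\\ \varrho(s)&\text{if }s>a.\end{cases}
\]
Every free atom has two possible indices. The one that is used records on which side of the bound atom it lies.
\end{enumerate}
\end{example}

A scheme defines two functors on supported sets. Neither of them renames anything inside an element.

\begin{construction}\label{conBE}
Let $(e_p)_{p\in P}$ be a scheme and $Y$ a supported set. Call $(p,y)\in P\times Y$ \emph{admissible} if $\s(y)\subseteq e_p[A]$, and define its \emph{free atoms} by
\[
\fv(p,y):=e_p^{-1}[\s(y)]\setminus\supp(p).
\]
\begin{enumerate}
\item $\B Y$ is the set of admissible pairs modulo $(p,y)\sim(gp,y)$ for $g\in G_{\fv(p,y)}$, with support map $\fv$.
\item Let $t\colon P\to Y$ be a map such that all pairs $(p,t(p))$ are admissible. A finite $S\subseteq A$ \emph{bounds} $t$ if
\[
\fv(p,t(p))\subseteq S\quad\text{and}\quad t(gp)=t(p)\qquad\text{for all }p\in P,\ g\in G_S.
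\]
$\E Y$ is the set of all such $t$ that have a bound, and $\s(t)$ is the least bound.
\end{enumerate}
A supported map $k$ acts by $(p,y)\mapsto(p,k(y))$ and by $t\mapsto k\circ t$, respectively.
\end{construction}

\begin{example}
For the first scheme of Example~\ref{exSchemes}, $\B$ is isomorphic to Wißmann's de Bruijn functor. For the second, $(a,y)$ is admissible iff $a$ lies strictly between $\lambda^{-1}[\s(y)]$ and $\varrho^{-1}[\s(y)]$, and all such $a$ give equivalent pairs. So we obtain the \emph{ordered de Bruijn functor}
\begin{align*}
\B Y&\cong\{y\in Y\mid u<v\text{ whenever }\lambda(u),\varrho(v)\in\s(y)\},\\
\s_{\B Y}(y)&=\lambda^{-1}[\s(y)]\cup\varrho^{-1}[\s(y)].
\end{align*}
\end{example}

If any functor on supported sets lifts to abstraction, then one of this form does.

\begin{theorem}\label{thmSchemes}
For every nominal set $P$, the following are equivalent.
\begin{enumerate}
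\item $[P]$ is a lifting.
\item $(-)^P$ is a lifting.
\item There are maps of sets $r_X\colon[P]X\to X$, for $X\in\Nom$, with $r_{X'}\circ[P]h=h\circ r_X$ for every equivariant $h\colon X\to X'$.
\item $P$ has a de Bruijn scheme.
\end{enumerate}
In this case $P$ is strong, and for every scheme, $[P]$ is a lifting of $\B$ and $(-)^P$ is a lifting of $\E$.
\end{theorem}

Condition~3 does not mention supported sets. It asks for a nameless body for every abstraction, chosen so that it commutes with all equivariant operations, such as taking subterms. Thus the lifting problem is the same as the problem of finding a compositional nameless representation.

Clouston~\cite{Clouston} also studies a second generalization of abstraction: the right adjoint $P\multimap(-)$ of the separated product $Z\mapsto Z*P=\{(z,p)\mid\supp(z)\cap\supp(p)=\emptyset\}$.

\begin{proposition}\label{propSep}
The right adjoint $P\multimap(-)$ exists. If $P$ has a de Bruijn scheme, then it is a lifting. If it is a lifting, then $P$ is strong.
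\end{proposition}

\section{Name Abstraction and Majority Operations}
\label{secMajority}

It remains to find the symmetries that have de Bruijn schemes.

\begin{definition}
A \emph{quasi-majority polymorphism} is a map $m\colon A^3\to A$ such that
\[
m(a,a,b)=m(a,b,a)=m(b,a,a)=m(a,a,a)\qquad\text{for all }a,b\in A,
\]
and such that $m$, applied componentwise to three tuples from one orbit, returns a tuple in that orbit.
\end{definition}

For the total order, the median is an example. The connection with binding goes through three combinatorial properties. We write $W\seq W'$ for the composition of relations in diagrammatic order.

\begin{definition}\label{defHelly}
A \emph{composite} is a relation $W=\tau_1\seq\cdots\seq\tau_n$, where $n\ge1$ and the $\tau_i$ are orbits of pairs. A \emph{ball} is a set $B(W,s)=\{x\mid(x,s)\in W\}$ with $W$ a composite and $s\in A$.

A \emph{network} is a countable set of vertices with a set of edges $(u,\tau,v)$, labelled by orbits of pairs and closed under the reversal $(u,\tau,v)\mapsto(v,\tau^{-1},u)$. A \emph{solution} is a map $h$ from vertices to atoms with $(h(u),h(v))\in\tau$ for all edges. A closed walk is \emph{consistent} if the composite of its labels contains a pair $(a,a)$. The symmetry
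\begin{enumerate}
\item is \emph{binary} if tuples $\bar a,\bar b\in A^n$ lie in one orbit whenever $[a_i,a_j]=[b_i,b_j]$ for all $i,j$;
\item has the \emph{Helly property} if finitely many non-empty, pairwise intersecting balls always have a common point;
\item has \emph{cycle duality} if every network whose closed walks are all consistent has a solution.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thmMajority}
The following are equivalent.
\begin{enumerate}
\item Name abstraction $[A]$ is a lifting.
\item The exponential $(-)^A$ is a lifting.
\item Every strong nominal set has a de Bruijn scheme.
\item The atoms have a quasi-majority polymorphism.
\item The symmetry is binary and has the Helly property.
\item The symmetry is binary and has cycle duality.
\end{enumerate}
\end{theorem}

The main step leads from a scheme to the Helly property. A scheme lets us prescribe, separately for each atom of a configuration, how it is to be related to one new atom, and it preserves the orbit of every pair for which the two prescriptions are compatible. This merges witnesses for pairwise intersections into a witness for a common one. In the other direction, a scheme and a quasi-majority polymorphism are both solutions of networks whose closed walks are always consistent.

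\begin{corollary}\label{corConjecture}
If the atoms have a quasi-majority polymorphism, then each of $[P]$, $P\multimap(-)$, and $(-)^P$ is a lifting iff $P$ is strong. In particular:
\begin{enumerate}
\item For the total order symmetry, all three are liftings for every $P$.
\item For the equality symmetry, binding a tuple or a list of atoms is a lifting, and binding an unordered pair is not.
\end{enumerate}
\end{corollary}

The conditions of Theorem~\ref{thmMajority} can be reduced to a finite test. Recall that a homogeneous structure in a finite relational signature is \emph{finitely bounded} if its finite substructures are described by finitely many forbidden ones.

\begin{proposition}\label{propTest}
The conditions of Theorem~\ref{thmMajority} hold iff both of the following do.
\begin{description}
\item[(T)] Let $(\tau_{ij})_{i,j\le n}$ be orbits of pairs such that the constraints $[a_i,a_j]=\tau_{ij}$ can be satisfied on any set of at most three indices. Then the tuples satisfying all of them form exactly one orbit.
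\item[(H)] Non-empty, pairwise intersecting composites have a common element.
\end{description}
For the automorphism group of a finitely bounded homogeneous structure, this is decidable from the forbidden substructures.
\end{proposition}

\begin{example}\label{exMajority}
Name abstraction is a lifting for the random graph and for the generic triangle-free graph. It is not a lifting for the generic $K_n$-free graph with $n\ge4$ or for the random $3$-uniform hypergraph, with or without an order.
\end{example}

\begin{remark}[Relation to constraint satisfaction]
The connection between majority operations and local-to-global principles goes back to Baker and Pixley~\cite{BakerPixley} and to Feder and Vardi~\cite{FV}. Bodirsky and Dalmau~\cite{BD} extended it to $\omega$-categorical structures, using quasi near-unanimity operations. Helly properties appear in this role for generalized metric spaces~\cite{JMP} and for qualitative calculi~\cite{LongLi}. The arguments relating conditions 4--6 and Proposition~\ref{propTest} follow this tradition, and we include them to be self-contained. What is new is the equivalence with conditions 1--3.
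\end{remark}

\section{Powersets and the Ramsey Property}
\label{secRamsey}

No symmetry makes all functors liftings:

\begin{proposition}\label{propNever}
$\Powfs$ is not a lifting.
\end{proposition}

The proof uses an infinite discrete set. The state spaces of nominal automata are orbit-finite, and for these the answer depends on the symmetry.

\begin{definition}\label{defRamsey}
The symmetry has the \emph{Ramsey property} if for every map $\chi$ from $A^*$ to a finite set and every finite $C\subseteq A^*$, there is $g\in G$ such that $\chi(g\bar a)=\chi(g\bar b)$ whenever $\bar a,\bar b\in C$ lie in one orbit.
\end{definition}

For the Fraïssé limit of a class of finite ordered structures, this is the usual Ramsey property of the class, applied to the finitely many orbits meeting $C$ one after the other. By the theorem of Kechris, Pestov, and Todorčević~\cite{KPT}, it is then equivalent to extreme amenability of the automorphism group.

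\begin{construction}\label{conR}
Assume the Ramsey property. The sets
\[
\{g\in G\mid\chi(g\bar a)=\chi(g\bar b)\}\qquad(\chi\text{ a finite colouring of }A^*,\ \bar a,\bar b\text{ in one orbit})
\]
have the finite intersection property, so we can fix an ultrafilter on $G$ that contains them. Let $Y$ be a supported set and $S\subseteq A$ finite. A map $y\colon G\to Y$ is \emph{$S$-local} if $y(g)$ depends only on the restriction of $g$ to $S$, and $\s(y(g))\subseteq g[S]$ for all $g$. Let $RY$ be the set of maps that are $S$-local for some $S$, modulo equality on a set in the ultrafilter, with the action
\[
(hy)(g)=y(gh).
\]
Supported maps act by composition. This defines a functor $R\colon\Supp\to\Nom$.
\end{construction}

\begin{theorem}\label{thmRamsey}
The following are equivalent.
\begin{enumerate}
\item The symmetry has the Ramsey property.
\item There is a functor $R\colon\Supp\to\Nom$ with $RUX\cong X$, naturally in orbit-finite $X$.
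\item Every functor $\Nom\to\Nom$ is a lifting on orbit-finite sets.
\item $\Powfs$ is a lifting on orbit-finite sets.
\end{enumerate}
\end{theorem}

\begin{example}\label{exTable}
The conditions of Theorems~\ref{thmMajority} and~\ref{thmRamsey} are independent:
\begin{center}
\begin{tabular}{lcc}
\hline
Atoms & Quasi-majority & Ramsey\\
\hline
total order & yes & yes\\
equality, random graph, triangle-free graph & yes & no\\
ordered $K_4$-free graph, ordered $3$-uniform hypergraph & no & yes\\
$K_4$-free graph, $3$-uniform hypergraph & no & no\\
\hline
\end{tabular}
\end{center}
\end{example}

Theorem~\ref{thmRamsey} also describes the liftings for symmetries that only have a Ramsey subgroup.

\begin{corollary}\label{corSubgroup}
Let $K\le G$ satisfy Assumption~\ref{ass} and have the Ramsey property, and let $V\colon\Nom(G)\to\Nom(K)$ restrict the action. A functor $F$ on $\Nom(G)$ is a lifting on orbit-finite sets iff $UF\cong F'V$ on orbit-finite sets for some $F'\colon\Nom(K)\to\Supp$.
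\end{corollary}

Take for $G$ all permutations of $\Q$ and for $K$ the monotone ones. Then a construction on orbit-finite nominal sets can be carried out on their underlying supported sets exactly if it can be carried out on their underlying ordered nominal sets.

\begin{remark}[Relation to canonical functions]
It is well known that the Ramsey property yields invariant ultrafilters~\cite{Zucker} and allows one to replace an arbitrary function by a \emph{canonical} one that respects orbits~\cite{BodirskyPinsker}. Hadek~\cite{Hadek} characterizes Ramsey categories by a compactness property of diagrams of finite sets. Construction~\ref{conR} uses the known ultrafilters to canonize all supported maps at once, compatibly with composition. The converse shows that a lifting of the powerset already forces the Ramsey property.
\end{remark}

\section{Data Semantics of Register Automata}
\label{secAutomata}

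Wißmann's register automata use the atoms as names of registers and leave the guards uninterpreted. If the atoms are the data values themselves, then a deterministic automaton over an alphabet $P$ is a coalgebra $X\to 2\times X^P$ in $\Nom$~\cite{BKL}. Our results bring such functors within the scope of his method.

\begin{corollary}\label{corClass}
If the atoms have a quasi-majority polymorphism, then the liftings include the identity, the constant functors, $\Powf$, and $[P]$ and $(-)^P$ for all strong $P$. They are closed under composition, products, and coproducts.
\end{corollary}

Let $L\colon\Supp\to\Nom$ be the left adjoint of $U$~\cite{W}. The elements of $LQ$ are the \emph{configurations} over $Q$: a location $q\in Q$ together with the restriction of some $g\in G$ to the registers $\s(q)$. If $F$ is a lifting of $H$, then the adjunction gives a bijection between
\[
\text{supported maps } Q\to H(ULQ)\qquad\text{and}\qquad\text{equivariant maps } LQ\to F(LQ).
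\]
This is the generalized determinization~\cite{SBBR}, as used in~\cite{W}.

Let $P$ be orbit-finite and strong, let $Q$ be finite, and take $H=2\times\E(-)$. A map on the left gives each location $q$ an acceptance bit and a finite table with one entry for each $G_{\s(q)}$-orbit of inputs. These orbits are the complete guards. Each entry is a successor configuration, written in de Bruijn indices. So the left-hand side is a deterministic register automaton, and the right-hand side is its data semantics.

\begin{example}
Take the total order, $P=\Q$, and the scheme of Example~\ref{exSchemes}. Let $q$ be a location with $\s(q)=\{r\}$, and write $q(b)$ for its configuration with register content $b$. The table
\[
t(a)=\begin{cases}q(\varrho(r))&\text{if }a<r,\\ q(0)&\text{if }a\ge r\end{cases}
\]
is an element of $\E(ULQ)$ with support $\{r\}$. The index $0$ denotes the input, and $\varrho(r)$ denotes the old register content in case it lies above the input. The corresponding equivariant map sends $q(b)$ on input $a$ to $q(\max(a,b))$.
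\end{example}

In the same way, $2\times(\Powf X)^P$ describes finitely branching non-deterministic automata, and $A+[A]X+X\times X$ describes $\lambda$-terms whose variables are ordered or are the vertices of the random graph.

\section{Conclusions and Future Work}

Name binding and the data semantics of deterministic automata come from supported sets exactly when the atoms have a quasi-majority polymorphism, and they are then given by explicit de Bruijn functors. All constructions on orbit-finite sets come from supported sets exactly when the atoms have the Ramsey property.

We have not determined when name abstraction is a lifting on orbit-finite sets only. Each of the two properties is sufficient for this. We have also left aside monoids of renamings and data domains without symmetries. Finally, majority is the first of the near-unanimity conditions, and one may ask whether the higher ones correspond to nameless representations over richer base categories.

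\begin{thebibliography}{99}
\bibitem{BakerPixley} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.
\bibitem{BD} M. Bodirsky and V. Dalmau. Datalog and constraint satisfaction with infinite templates. \emph{J. Comput. Syst. Sci.} 79, 2013.
\bibitem{BodirskyPinsker} M. Bodirsky and M. Pinsker. Canonical functions: a proof via topological dynamics. arXiv:1610.09660.
\bibitem{BKL} M. Bojańczyk, B. Klin, and S. Lasota. Automata theory in nominal sets. \emph{Log. Methods Comput. Sci.} 10(3:4), 2014.
\bibitem{CM} V. Ciancia and U. Montanari. A name abstraction functor for named sets. In \emph{CMCS}, 2008.
\bibitem{Clouston} R. Clouston. Generalised name abstraction for nominal sets. In \emph{FoSSaCS}, 2013.
\bibitem{dB} N.~G. de Bruijn. Lambda calculus notation with nameless dummies, a tool for automatic formula manipulation, with application to the Church--Rosser theorem. \emph{Indag. Math.} 34, 1972.
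\bibitem{FV} T. Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28, 1998.
\bibitem{FPT} M. Fiore, G. Plotkin, and D. Turi. Abstract syntax and variable binding. In \emph{LICS}, 1999.
\bibitem{Fujinami} H. Fujinami. Efficient nominal automata computation with strong nominal sets. arXiv:2611.22327, 2026.
\bibitem{GP} M.~J. Gabbay and A.~M. Pitts. A new approach to abstract syntax with variable binding. \emph{Formal Aspects Comput.} 13, 2002.
\bibitem{Hadek} M. Hadek. K\H{o}nig = Ramsey, a compactness lemma for Ramsey categories. arXiv:2508.11465, 2025.
\bibitem{JMP} E. Jawhari, D. Misane, and M. Pouzet. Retracts: graphs and ordered sets from the metric point of view. \emph{Contemp. Math.} 57, 1986.
\bibitem{KPT} A.~S. Kechris, V.~G. Pestov, and S. Todorčević. Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} 15, 2005.
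\bibitem{LMU} F. Lenke, S. Milius, and H. Urbat. A unified treatment of substitution for presheaves, nominal sets, renaming sets, and so on. arXiv:2602.11907, 2026.
\bibitem{LongLi} Z. Long and S. Li. On distributive subalgebras of qualitative spatial and temporal calculi. In \emph{COSIT}, 2015.
\bibitem{NR} J. Nešetřil and V. Rödl. Ramsey classes of set systems. \emph{J. Combin. Theory Ser. A} 34, 1983.
\bibitem{Pitts} A.~M. Pitts. Locally nameless sets. \emph{Proc. ACM Program. Lang.} 7 (POPL), 2023.
\bibitem{SBBR} A. Silva, F. Bonchi, M. Bonsangue, and J. Rutten. Generalizing determinization from automata to coalgebras. \emph{Log. Methods Comput. Sci.} 9(1), 2013.
\bibitem{Tz} N. Tzevelekos. Full abstraction for nominal general references. \emph{Log. Methods Comput. Sci.} 5(3:8), 2009.
\bibitem{W} T. Wißmann. Supported sets -- a new foundation for nominal sets and automata. In \emph{CSL}, LIPIcs 252, article 38, 2023. arXiv:2201.09825.
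\bibitem{Zucker} A. Zucker. Topological dynamics of automorphism groups, ultrafilter combinatorics, and the generic point problem. \emph{Trans. Amer. Math. Soc.} 368, 2016.
\end{thebibliography}

\appendix
\section{Proofs and Further Details}

\subsection*{Details for Example~\ref{exSymmetries}}

Item~1 is treated in~\cite{BKL}. The classes in items~2 and~3 have amalgams in which no points are identified and no edges are added; orders are extended in any compatible way. We call these amalgams free. Their existence gives fungibility, and homogeneity in a finite signature gives oligomorphicity.

For least supports, let $S,S'$ be finite supports of $x$, let $b\in S\setminus S'$, and put $T=S\setminus\{b\}$. It suffices to show that $T$ supports $x$, since then $S\cap S'$ does by induction. For $g,g'\in G_T$, put $gb\approx g'b$ iff $gx=g'x$. Since $S$ supports $x$, this is a well-defined $G_T$-invariant equivalence relation on $G_Tb$. By fungibility for $T\cup S'$, we have $b\approx b'$ for some $b'\ne b$.

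Call distinct $c,d\in G_Tb$ independent if no edge inside $T\cup\{c,d\}$ contains both. Amalgamating two copies of $T\cup\{b,b'\}$ freely over $T\cup\{b\}$ gives independent $c,d$ with $c\approx b\approx d$. By homogeneity, the independent pairs form one $G_T$-orbit up to swapping the entries, so all of them are equivalent. By free amalgamation over $T$, any two elements of $G_Tb$ are both independent of some third one. So $\approx$ has a single class, and $T$ supports $x$.\qed

\subsection*{Proof of Lemma~\ref{lemAbs}}

The map $(p,x)\mapsto\supp(x)\setminus\supp(p)$ is equivariant, so it takes the same value on related pairs. Hence $\sim$ is an equivariant equivalence relation. This value supports $\abs{p}x$ by definition. It is contained in every finite support of $\abs{p}x$, because it is the image of $\abs{p}x$ under an equivariant map to $\Powf(A)$. Finally, $[P]h$ is well defined because $\supp(h(x))\subseteq\supp(x)$.\qed

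\subsection*{Verification of Construction~\ref{conBE}}

Embeddings are injective, so $\fv(p,y)$ is finite. Let $(p,y)$ be admissible, $S=e_p^{-1}[\s(y)]$, and $g\in G_{\fv(p,y)}$. By Definition~\ref{defScheme}, $e_{gp}\circ g$ and $e_p$ agree on $S$. So $\s(y)=e_{gp}[g[S]]$, the pair $(gp,y)$ is admissible, and
\[
\fv(gp,y)=g[S\setminus\supp(p)]=\fv(p,y).
\]
Hence $\sim$ is an equivalence relation on whose classes $\fv$ is constant.

If $t$ has a bound, then it is an element of the nominal set $|Y|^P$. Its least bound is the union of its least support there and of all sets $\fv(p,t(p))$.

A supported map $k$ preserves admissibility, and $\fv(p,k(y))\subseteq\fv(p,y)$. So it preserves $\sim$, and every bound of $t$ is a bound of $k\circ t$. Thus $\B k$ and $\E k$ are well-defined supported maps. Identities and composition are clearly preserved.\qed

\subsection*{Proof of Theorem~\ref{thmSchemes}}

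An embedding $e$ agrees with some element of $G$ on any given finite set. This gives the following facts for every nominal set $X$.
\begin{enumerate}
\item[(a)] $\supp(e\cdot x)=e[\supp(x)]$.
\item[(b)] $x\mapsto e\cdot x$ is a bijection from $X$ to $\{y\in X\mid\supp(y)\subseteq e[A]\}$.
\item[(c)] $h(e\cdot x)=e\cdot h(x)$ for equivariant $h$.
\end{enumerate}
For injectivity in (b), use one $g$ for the supports of both elements. For surjectivity, if $\supp(y)=e[S]$ and $g$ agrees with $e$ on $S$, then $y=e\cdot(g^{-1}y)$. Moreover, every scheme satisfies
\begin{equation}\label{eqKey}
e_{gp}\cdot(gx)=e_p\cdot x\qquad\text{for }g\in G_{\supp(x)\setminus\supp(p)},
\end{equation}
because $e_{gp}\circ g$ and $e_p$ agree on $\supp(x)$.

\step{4 implies that $P$ is strong}
If $gp=p$ and $s\in\supp(p)$, then $e_p(gs)=e_p(s)$, so $gs=s$.

\step{4 implies 1}
By (a) and (b), $(p,x)\mapsto(p,e_p\cdot x)$ is a bijection from $P\times X$ to the admissible pairs over $UX$, and
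\begin{equation}\label{eqFv}
\fv(p,e_p\cdot x)=\supp(x)\setminus\supp(p).
\end{equation}
If $g$ fixes this set pointwise, then $(gp,gx)$ is sent to $(gp,e_p\cdot x)$ by~\eqref{eqKey}. So the bijection maps $\sim$-classes onto $\sim$-classes. The induced bijection $U[P]X\to\B UX$ preserves supports exactly, by Lemma~\ref{lemAbs} and~\eqref{eqFv}. It is therefore an isomorphism, and it is natural by (c).

\step{4 implies 2}
For any map $f\colon P\to X$, put $\hat f(p)=e_p\cdot f(p)$. By (b), $f\mapsto\hat f$ is a bijection onto the maps $t$ for which all $(p,t(p))$ are admissible. We claim that a finite set $S$ supports $f$ iff it bounds $\hat f$. Either statement implies $\supp(f(p))\setminus\supp(p)\subseteq S$ for all $p$, which by~\eqref{eqFv} is the first condition on a bound. Given this inclusion, \eqref{eqKey} yields $\hat f(p)=e_{gp}\cdot(g\,f(p))$ for $g\in G_S$. By (b), we then have $\hat f(gp)=\hat f(p)$ iff $f(gp)=g\,f(p)$, which proves the claim. So $f\mapsto\hat f$ is an isomorphism $U(X^P)\to\E UX$, and it is natural by (c).

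\step{1 implies 3}
For discrete $D$, the map $o_D\colon[P]D\to D$, $\abs{p}d\mapsto d$, is well defined and natural in $D$. Using Notation~\ref{notSharp}, put $r_X=o_{|X|}\circ\delta_X^\sharp$. For equivariant $h\colon X\to X'$ we have $\delta_{X'}\circ h=|h|\circ\delta_X$, where $|h|\colon|X|\to|X'|$ is equivariant as well. Hence $\delta_{X'}^\sharp\circ[P]h=[P]|h|\circ\delta_X^\sharp$, and so $r_{X'}\circ[P]h=h\circ r_X$.

\step{3 implies 4}
Put $e_p(s)=r_A(\abs{p}s)$. Let $\bar s$ be a tuple with orbit $O$. By naturality for the projections $O\to A$, the entries of $r_O(\abs{p}\bar s)\in O$ are the $e_p(s_i)$. So $e_p$ is an embedding.

\step{2 implies that $P$ is strong}
Let $p\in P$, let $\bar s$ enumerate $\supp(p)$, and let $O=G\bar s$. The equivariant surjection $q\colon O\to Gp$, $g\bar s\mapsto gp$, preserves supports exactly. So any set-theoretic section $k$ of $q$ is supported. Let $f\colon P\to Gp+1$ be the identity on $Gp$ and send all other elements to the extra point. It is equivariant, that is, it has empty support in the exponential. Hence so does $f'=(k+1)^\sharp(f)\colon P\to O+1$, and
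\[
(q+1)\circ f'=\big((q+1)\circ(k+1)\big)^\sharp(f)=f.
\]
So $f'(p)$ is a tuple that enumerates $\supp(p)$. As $f'$ is equivariant, every $g$ with $gp=p$ fixes this tuple.

\step{2 implies 4}
For $f\in X^P$ and $p\in P$, put $r(f,p)=\delta_X^\sharp(f)(p)\in X$. Then:
\begin{enumerate}
\item[(i)] $r(h\circ f,p)=h(r(f,p))$ for equivariant $h$, because $\delta_{X'}\circ h=|h|\circ\delta_X$.
\item[(ii)] $r(f,gp)=r(f,p)$ for $g\in G_{\supp(f)}$, because $\delta_X^\sharp(f)$ is a map into a discrete set and is supported by $\supp(f)$.
\item[(iii)] $r(f,p)=f(p)$ if $X$ is discrete, because $\delta_X$ is then an identity morphism.
\end{enumerate}
Suppose $f(p)=f'(p)$. By (i) for the two projections, $r((f,f'),p)=(r(f,p),r(f',p))$. By (i) for the equality test $X\times X\to2$ and by (iii), the two components are equal. So $r(f,p)$ depends only on $p$ and $f(p)$, and we write it as $r_p(f(p))$. Constant maps are finitely supported, so $r_p$ is defined on all of $X$. By (i), it commutes with equivariant maps.

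Let $e_p$ be $r_p$ on $A$. It is an embedding by the argument for `3 implies 4'. If $gs=s$, then $e_{gp}(gs)=e_p(s)$ by (ii) for the constant map with value $s$. Now let $s\in\supp(p)$. As $P$ is strong, there is an equivariant $f\colon P\to A+1$ with $f(gp)=gs$ for all $g$. By (ii), $r_{gp}(gs)=r_p(s)$ in $A+1$. The same holds in $A$, by naturality for the inclusion $A\to A+1$.\qed

\subsection*{Proof of Proposition~\ref{propSep}}

We use the following consequence of fungibility.
\begin{equation}\label{eqFresh}
\text{For finite $S,C,T$ with $C\cap S=\emptyset$, there is $g\in G_S$ with $g[C]\cap T=\emptyset$.}
\end{equation}
Indeed, moving one $a\in C\cap T$ while fixing the rest of $S\cup C\cup T$ decreases the number of atoms of $C$ that lie in $T$.

Call two maps on $P$ \emph{almost equal} if, for some finite $T$, they agree on all $p$ with $\supp(p)\cap T=\emptyset$. Let $P\multimap X$ be the quotient of $X^P$ by this equivariant equivalence relation. By~\eqref{eqFresh}, a class $\gamma$ has representatives whose support avoids any given finite set disjoint from $\supp(\gamma)$. In particular, $\supp(\gamma)$ is the intersection of the supports of its representatives.

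\step{Adjunction}
For $(\gamma,p)\in(P\multimap X)*P$, put $\mathsf{ev}(\gamma,p)=f(p)$, where $f\in\gamma$ has support disjoint from $\supp(p)$. If $f'$ is another such representative, then~\eqref{eqFresh} gives $g$ fixing $f$ and $f'$ with $f(gp)=f'(gp)$, so $f(p)=f'(p)$. Thus $\mathsf{ev}$ is well defined and equivariant.

The case $P=\emptyset$ is trivial. Otherwise, let $h\colon Z*P\to X$ be equivariant and $z\in Z$. Choose $p'$ with $(z,p')\in Z*P$ and extend $h(z,-)$ to $P$ by the constant $h(z,p')$. The class $h'(z)$ of this extension does not depend on $p'$, so $h'$ is equivariant. Given $(z,p)\in Z*P$, we can choose $\supp(p')$ disjoint from $\supp(p)$, which shows $\mathsf{ev}(h'(z),p)=h(z,p)$. This equation determines $h'$, since a class $\gamma$ is determined by the values $\mathsf{ev}(\gamma,p)$ for all $p$ whose support avoids a given finite set.

\step{Lifting}
Given a scheme, let $HY$ be $\E Y$ modulo almost equality, where the support of a class is the intersection of the supports of its members. Composition with supported maps makes $H$ a functor. The isomorphism $f\mapsto\hat f$ from the previous proof preserves and reflects almost equality, by (b). So it induces a natural isomorphism $U(P\multimap X)\cong HUX$.

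\step{Strongness}
By the adjunction with $Z=1$, the elements of $P\multimap X$ with empty support correspond naturally to the equivariant maps $P\to X$. This is all that was used about exponentials in the step `2 implies that $P$ is strong' above.\qed

\subsection*{Proof of Theorem~\ref{thmMajority}}

By Theorem~\ref{thmSchemes}, conditions 1 and 2 both say that $A$ has a scheme, and so they follow from~3. We prove that 1 implies 5, that 4 implies 5, that 5 implies 6, and that 6 implies 3 and 4.

Composites are $G$-invariant, and every ball lies within one orbit of atoms. Since an embedding $e$ agrees with an element of $G$ on $s_1,\dots,s_k$, we also have:
\begin{equation}\label{eqPull}
\bigcap_{i\le k}B(W_i,e(s_i))\ne\emptyset\quad\text{implies}\quad\bigcap_{i\le k}B(W_i,s_i)\ne\emptyset.
\end{equation}

\step{1 implies that the symmetry is binary}
Let $(e_a)_{a\in A}$ be a scheme. If $[a,s]=[a',s]$, then some $g$ fixes $s$ and sends $a$ to $a'$, so $e_a(s)=e_{a'}(s)$. We may therefore write $e_a(s)=e([a,s],s)$. The value $e([a,t],s)$ is defined whenever $s$ and $t$ lie in one orbit. Also, $e_a(a)$ depends only on the orbit of $a$.

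Let $(a,\bar s)$ and $(a',\bar s')$ be tuples of length at least $3$ whose corresponding pairs lie in the same orbits. By induction on the length, we may assume $\bar s=\bar s'$. Then $e_a$ applied to the first tuple and $e_{a'}$ applied to the second give the same result. So the two tuples lie in one orbit.

\step{1 implies the Helly property}
Let $B_i=B(W_i,s_i)$, for $1\le i\le k$, be non-empty and intersect pairwise. We use induction on $k$ and, for fixed $k\ge3$, on the number of factors of $W_1$.

First let $W_1=\tau$ be a single orbit, and put $v=s_1$. By induction on $k$, choose $x\in B_2\cap\dots\cap B_k$. For each $j\ge2$, choose $y_j\in B_1\cap B_j$. Fix $j$, write $W_j=\tau_1\seq\cdots\seq\tau_n$, and choose paths
\[
x=u_0,u_1,\dots,u_n=s_j\qquad\text{and}\qquad y_j=w_0,w_1,\dots,w_n=s_j
\]
with $[u_{i-1},u_i]=[w_{i-1},w_i]=\tau_i$. We combine the atoms of the first path with the way in which the second is related to $v$:
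\[
z_i:=e([v,w_i],u_i)\qquad(0\le i\le n).
\]
For each $i\ge1$, some $g$ sends $(w_{i-1},w_i)$ to $(u_{i-1},u_i)$. Then
\[
(z_{i-1},z_i)=\big(e_{gv}(u_{i-1}),e_{gv}(u_i)\big)\in\tau_i.
\]
The path $z_0,\dots,z_n$ ends in $e([v,s_j],s_j)=e_v(s_j)$. It starts in $z:=e(\tau^{-1},x)$, which does not depend on $j$. So $z\in B(W_j,e_v(s_j))$ for all $j\ge2$. Since $x$ lies in the orbit of $y_2$, there is $a$ with $[x,a]=\tau$, and $a$ lies in the orbit of $v$. Hence $(z,e_v(v))=(e_a(x),e_a(a))\in\tau$, that is, $z\in B(W_1,e_v(s_1))$. Now apply~\eqref{eqPull}.

Next let $W_1=\tau\seq W'$, and consider the $k$ balls
\[
B_1'=B(W',s_1),\qquad B_j'=B(\tau^{-1}\seq W_j,s_j)\quad(j\ge2).
\]
They intersect pairwise. For $y\in B_1\cap B_j$, there is $v\in B_1'$ with $(y,v)\in\tau$, and then $v\in B_j'$. A point $y\in B_j\cap B_l$ with $j,l\ge2$ lies in the orbit that contains $B_1$, so there is $v$ with $(y,v)\in\tau$, and then $v\in B_j'\cap B_l'$. By the inner induction, some $v$ lies in all $B_i'$. The ball $B(\tau,v)$ is then contained in $B_1$ and meets each of $B_2,\dots,B_k$. The first case gives a common point.

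\step{4 implies 5}
Let $m$ be a quasi-majority polymorphism. Then $e(a):=m(a,a,a)$ is an embedding.

Let $\bar a,\bar b\in A^n$, with $n\ge3$, have corresponding pairs in the same orbits. By induction on $n$, for $j=1,2,3$ there is a tuple $\bar b^j$ in the orbit of $\bar a$ that agrees with $\bar b$ outside position $j$. Then $e(\bar b)=m(\bar b^1,\bar b^2,\bar b^3)$ lies in the orbit of $\bar a$, and hence so does $\bar b$.

Let $B_i=B(W_i,s_i)$, for $i\le k$ and $k\ge3$, intersect pairwise. By induction, choose $a_j\in\bigcap_{i\ne j}B_i$ for $j=1,2,3$. All the balls lie in one orbit, so there is $s_j'$ with $(a_j,s_j')\in W_j$. The map $m$ preserves composites, as one sees by applying it to three witnessing paths. For each $i$, apply it to the three pairs $(a_j,s_i)$, with $(a_i,s_i')$ in place of $(a_i,s_i)$ if $i\le3$. This gives $(m(a_1,a_2,a_3),e(s_i))\in W_i$, and~\eqref{eqPull} applies.

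\step{5 implies 6}
Take a network whose closed walks are all consistent. We may ignore isolated vertices. If two edges leaving $w$ have labels $\tau$ and $\sigma$, then $\tau\seq\tau^{-1}\seq\sigma\seq\sigma^{-1}$ is non-empty. So the first components of $\tau$ and $\sigma$ range over the same orbit of atoms, which we call the sort of $w$. The composite of a closed walk at $w$ contains $(a,a)$ for all $a$ of this sort.

Enumerate the vertices and define $h$ on one vertex at a time, maintaining the following invariant: $(h(u),h(v))$ lies in the composite of every walk in the network from $u$ to $v$, whenever both values are defined. For the next vertex $w$, consider the balls $B(W,h(u))$, where $h(u)$ is defined and $W$ is the composite of a walk from $w$ to $u$. There are finitely many, since $A^2$ is orbit-finite. Any two of them, equal or not, intersect, because the invariant gives $(h(u),h(u'))\in W^{-1}\seq W'$. Let $h(w)$ be a common point, or any atom of the sort of $w$ if there are no such balls. In both cases $h(w)$ has the sort of $w$, and the invariant is preserved. The resulting map is a solution.

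\step{6 implies 3}
Schemes can be chosen separately for each orbit, so let $P$ be a strong nominal set with one orbit. It is countable. Consider the network with vertex set $[P]A$ and the edges
\[
\big(\abs{p}s,\ [s,t],\ \abs{p}t\big)\qquad(p\in P,\ s,t\in A).
\]
If $h$ is a solution, then $e_p(s):=h(\abs{p}s)$ preserves the orbits of pairs. As the symmetry is binary, the $e_p$ are embeddings and form a scheme.

We check that closed walks are consistent. Call $\abs{p}s$ bound if $s\in\supp(p)$. Any other vertex has support $\{s\}$ and so determines $s$. If a closed walk has no bound vertex, then these atoms witness its consistency.

Otherwise, rotate the walk so that it starts at a bound vertex $\abs{p_0}s_0$. Every vertex $\abs{p}s$ determines the orbit of $(p,s)$. We choose $s_1,s_2,\dots$ such that $(p_0,s_i)$ lies in the orbit determined by the $i$th vertex. If the next edge is $(\abs{p}s,[s,t],\abs{p}t)$, take $g$ with $g(p,s)=(p_0,s_i)$ and put $s_{i+1}=gt$. Then $[s_i,s_{i+1}]=[s,t]$. At the end of the walk, $(p_0,s_n)=g(p_0,s_0)$ for some $g$. Since $P$ is strong and $s_0\in\supp(p_0)$, we get $s_n=s_0$.

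\step{6 implies 4}
For every $a$, merge all triples in $A^3$ that contain $a$ at least twice into one vertex $\hat a$. Every other triple is a vertex of its own. Whenever $[u_i,u_i']=\tau$ for $i=1,2,3$, add an edge with label $\tau$ from the vertex of $\bar u$ to that of $\bar u'$. As the symmetry is binary, a solution of this network is a quasi-majority polymorphism.

A closed walk without merged vertices is consistent, by projection to the first coordinate. Any other closed walk splits into segments that lead from some $\hat a$ to some $\hat b$ with no merged vertex in between. Such a segment comes from a sequence of triples, of which the first contains $a$ twice and the last contains $b$ twice. So some coordinate starts in $a$ and ends in $b$, and $(a,b)$ lies in the composite of the segment. Concatenating the segments shows that the walk is consistent.\qed

\subsection*{Proof of Corollary~\ref{corConjecture}}

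Combine Theorems~\ref{thmSchemes} and~\ref{thmMajority} with Proposition~\ref{propSep}. The two symmetries satisfy the hypothesis because $A$ has a scheme (Example~\ref{exSchemes}).\qed

\subsection*{Proof of Proposition~\ref{propTest}}

Assume condition~5 of Theorem~\ref{thmMajority}. Uniqueness in (T) holds because the symmetry is binary. For existence with $n\ge4$, choose $a_1,\dots,a_{n-1}$ by induction. The balls $B(\tau_{ni},a_i)$, for $i<n$, intersect pairwise, and a common point serves as $a_n$. For (H), the second components of the given composites range over one orbit. Choose $s$ in it and apply the Helly property to the finitely many balls $B(W,s)$.

Conversely, assume (T) and (H). The symmetry is binary by (T). Let $B_i=B(W_i,s_i)$ be non-empty and intersect pairwise. The composites $W_j\seq[s_j,s_1]$ intersect pairwise, since $x\in B_j\cap B_l$ gives the common element $(x,s_1)$. By (H), they contain a common orbit $\tau$. Taking $j=1$ shows $B(\tau,s_1)\subseteq B_1$. This smaller ball still meets every $B_j$. Indeed, for $x\in B(\tau,s_1)$ there is $s'$ with $(x,s')\in W_j$ and $[s',s_1]=[s_j,s_1]$. If $g$ fixes $s_1$ and sends $s'$ to $s_j$, then $gx$ lies in both balls.

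Shrinking each ball in turn, we may assume that every $W_i$ is a single orbit. The constraints $[a_0,a_i]=W_i$ and $[a_i,a_j]=[s_i,s_j]$ for $i,j\ge1$, completed by their converses and the diagonal constraint on $a_0$, can be satisfied on any three indices. By (T) they have a solution, and $(a_1,\dots,a_k)$ lies in the orbit of $(s_1,\dots,s_k)$. Moving the solution by $G$ gives a common point of the balls.

For decidability, let $\ell\ge3$ bound the arities of the relations and the sizes of the forbidden structures. If (T) holds for $n\le\ell$, then it holds for all $n$. Uniqueness follows because the orbit of a tuple is determined by its subtuples of length at most $\ell$. For existence, identify $i$ and $j$ if $\tau_{ij}$ is contained in the diagonal; by the hypothesis on triples, this is an equivalence relation compatible with the constraints. The solutions on sets of at most $\ell$ indices agree on overlaps, by uniqueness. They therefore define a finite structure without forbidden substructures, which embeds into the atoms.

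Orbits of tuples are quantifier-free types and can be listed. So (T) can be checked for $n\le\ell$. The finitely many composites can be computed from the orbits of triples, so (H) can be checked as well.\qed

\subsection*{Details for Example~\ref{exMajority}}

The random graph and the generic triangle-free graph clearly satisfy (T). Let $N$ be the orbit of distinct non-adjacent pairs. A composite with at least two non-diagonal factors contains $N$, because a path with prescribed edges and non-edges, and with no further edges, is triangle-free. Every other composite is a single orbit. So a pairwise intersecting family either has a single orbit as a member, which then lies in all members, or has $N$ in all members. This proves (H).

In the generic $K_n$-free graph with $n\ge4$, the neighbourhoods of the vertices of an $(n-1)$-clique are balls that intersect pairwise and have no common point. In the ordered version, use the neighbours below each vertex. The hypergraphs are not binary.\qed

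\subsection*{A lemma on liftings of the powerset}

\begin{lemma}\label{lemColour}
Suppose that $\Powfs$ is a lifting on orbit-finite sets. Then every map $\chi\colon O\to D$ from a single-orbit nominal set to a finite set can be assigned an element $c(\chi)\in\chi[O]$ such that
\[
c(k\circ\chi)=k(c(\chi))\qquad\text{and}\qquad c(\chi\circ q)=c(\chi)
\]
for all maps $k\colon D\to D'$ of finite sets and all equivariant maps $q\colon O'\to O$ of single-orbit sets. If $\Powfs$ is a lifting, then the same holds for arbitrary sets $D,D'$.
\end{lemma}

\begin{proof}
We show that $\chi^\sharp(O)\subseteq D$ is a singleton. First let $D=2=\{0,1\}$, and consider the commuting involutions
\[
\sigma(x,i)=(x,i\oplus\chi(x)),\qquad\nu(x,i)=(x,i\oplus1)
\]
of $O\times2$, where $\oplus$ is addition modulo $2$. The map $\sigma$ is supported and $\nu$ is equivariant. The elements of $\Powfs(O\times2)$ with empty support are the four sets $O\times I$ with $I\subseteq2$, and $\sigma^\sharp$ permutes them. It commutes with $\nu^\sharp=\Powfs\nu$, so it also permutes the two sets that $\nu^\sharp$ does not fix. Hence $\sigma^\sharp(O\times\{0\})=O\times\{i\}$ for some $i$. Now $\chi$ is the composite of $x\mapsto(x,0)$, $\sigma$, and the second projection. The first and last of these maps are equivariant, so $\chi^\sharp(O)=\{i\}$.

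For general $D$, the image $k[\chi^\sharp(O)]=(k\circ\chi)^\sharp(O)$ is a singleton for every $k\colon D\to2$. So $\chi^\sharp(O)$ is a singleton $\{c(\chi)\}$. The two equations follow from Notation~\ref{notSharp} and $q[O']=O$. Factoring $\chi$ through its image shows $c(\chi)\in\chi[O]$.
\end{proof}

\subsection*{Proof of Proposition~\ref{propNever}}

Suppose that $\Powfs$ is a lifting, and put $c_O=c(\delta_O)\in O$ using Lemma~\ref{lemColour}. For equivariant $q\colon O'\to O$, the equation $\delta_O\circ q=|q|\circ\delta_{O'}$ gives $c_O=q(c_{O'})$. By fungibility, there are distinct atoms $a,b$ in one orbit $O$. Applying the above to both projections of $O'=[a,b]$ gives $c_{O'}=(c_O,c_O)$, which is not in $O'$.\qed

\subsection*{Verification of Construction~\ref{conR}}

For the finite intersection property, apply Definition~\ref{defRamsey} to the product of the finitely many colourings and to the set of all tuples involved. We say `almost all' for the chosen ultrafilter.

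An $S$-local map is $S'$-local for all finite $S'\supseteq S$. If $y$ is $S$-local, then $hy$ is $h[S]$-local, and $hy=y$ for $h\in G_S$. So the local maps form a nominal set.

It remains to see that the action respects equality almost everywhere. Let $y,y'$ be $S$-local and let $\bar s$ enumerate $S$. There is $\chi\colon A^*\to2$ such that $\chi(g\bar s)=1$ iff $y(g)=y'(g)$. Then $(hy)(g)=(hy')(g)$ iff $\chi(gh\bar s)=1$. Since $\bar s$ and $h\bar s$ lie in one orbit, $\chi(gh\bar s)=\chi(g\bar s)$ for almost all $g$. So if $y$ and $y'$ agree almost everywhere, then so do $hy$ and $hy'$.

Composition with a supported map preserves locality and equality almost everywhere, and it commutes with the action. Hence $R$ is a functor.\qed

\subsection*{Proof of Theorem~\ref{thmRamsey}}

\step{1 implies 2}
Take $R$ from Construction~\ref{conR}. Let $\iota_X\colon X\to RUX$ send $x$ to the class of the $\supp(x)$-local map $g\mapsto gx$. This is equivariant, injective, and natural in $X$.

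Let $X$ be orbit-finite. Then a finite set $S$ supports only finitely many elements of $X$. Indeed, if $\bar t$ enumerates $\supp(x)$, then $gx$ is determined by $g\bar t$, and $S$ supports $gx$ only if all entries of $g\bar t$ lie in $S$. Now let $y\colon G\to UX$ be $S$-local. All the elements $g^{-1}y(g)$ are supported by $S$, so one value $x$ is taken for almost all $g$. Then $y$ represents $\iota_X(x)$. So $\iota_X$ is bijective.

\step{2 implies 3, and 3 implies 4}
Given $F$, put $H=UFR$. The second implication is trivial.

\step{4 implies 1}
Let $\chi\colon A^*\to D$ with $D$ finite, and let $C=\{\bar a_1,\dots,\bar a_n\}$. Let $\bar a$ be the concatenation of these tuples, let $O$ be its orbit, and let $q_i\colon O\to G\bar a_i$ be the projections. Apply Lemma~\ref{lemColour} to
\[
\chi'=(\chi\circ q_1,\dots,\chi\circ q_n)\colon O\to D^n.
\]
It gives $g\in G$ with $c(\chi')=\chi'(g\bar a)$. Taking the $i$th component,
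\[
\chi(g\bar a_i)=c(\chi\circ q_i)=c(\chi|_{G\bar a_i}),
\]
and the right-hand side depends only on the orbit of $\bar a_i$.\qed

\subsection*{Details for Example~\ref{exTable}}

The quasi-majority column follows from Examples~\ref{exSchemes} and~\ref{exMajority}. The total order has the Ramsey property by Ramsey's theorem. Ordered $K_n$-free graphs and ordered hypergraphs have it by the Nešetřil--Rödl theorem~\cite{NR}. In the unordered cases, there are $a\ne b$ with $[a,b]=[b,a]$. Colouring pairs according to whether they are increasing in a fixed linear order on $A$ then refutes the Ramsey property.\qed

\subsection*{Proof of Corollary~\ref{corSubgroup}}

Restriction preserves least supports. Indeed, let $S$ be the least $G$-support of $x$, and suppose that some $s\in S$ is not in its least $K$-support. Some $k\in K$ fixes $S\setminus\{s\}$ and moves $s$. Then $kx=x$ but $k[S]\ne S$, a contradiction. So $U=U_KV$, where $U_K$ is the forgetful functor for $K$.

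If $UF\cong HU$ on orbit-finite sets, take $F'=HU_K$. Conversely, $V$ preserves orbit-finiteness because $K$ is oligomorphic. With $R$ from Theorem~\ref{thmRamsey} for $K$, we get $RU=RU_KV\cong V$ on orbit-finite sets, and so we can take $H=F'R$.\qed

\subsection*{Proof of Corollary~\ref{corClass}}

The functors $[P]$ and $(-)^P$ are covered by Corollary~\ref{corConjecture}. The identity, constants, and composition are immediate. The rest is as in~\cite{W}. The functor $U$ preserves products because it is right adjoint, and coproducts because they are disjoint unions in both categories. For a finite subset $Z$ of a nominal set, $\bigcup_{z\in Z}\supp(z)$ supports $Z$ and depends equivariantly on $Z$, so it equals $\supp(Z)$. Hence $\Powf$ is a lifting of the finite powerset functor on $\Supp$, with unions as supports.\qed

\end{document}
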